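\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\usepackage{cleveref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\CalDist}{\mathsf{CalDist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\lcost}{\cost^{\mathsf{L}}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\summ}{\mathsf{sum}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Poi}{\mathsf{Poisson}}
\newcommand{\dTV}{d_{\mathsf{TV}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
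\newtheorem{fact}{Fact}
\Crefname{fact}{Fact}{Facts}

\title{Tight Bounds for Approximating and Estimating\\the Calibration Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sample complexity of estimating the distance from calibration. For every domain size $n$ and every sufficiently small additive error $\eps$, it is
\[
\Theta\left(\frac{n}{\eps^2\log\left(2+\frac{\eps n}{\log(1/\eps)}\right)}\right).
\]
The previous bounds, due to Qiao (2026), were $\Omega(\sqrt n/\eps)$ and $O(n/\eps^2)$. Thus estimation is as hard as learning the whole distribution exactly when $n=O(\eps^{-1}\log(1/\eps))$.

We also answer Qiao's question about computation. When the distribution is given explicitly, there is no fully polynomial-time approximation scheme unless $\mathsf P=\NP$, even for noiseless labels or for a uniform marginal. We give an algorithm with runtime $O(n)+(1/\eps)^{O(1/\eps)}$, and show that the exponent $1/\eps$ cannot be lowered to $(1/\eps)^{1-\Omega(1)}$ unless 3SAT on $N$ clauses can be solved in time $2^{N^{1-\Omega(1)}}$.

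The sample upper bound combines a pinning argument with Poisson deconvolution to handle a functional that is not additive over the domain. The lower bounds encode linear equations in the calibration constraints.
\end{abstract}

\section{Introduction}
A probabilistic predictor is calibrated if its predictions can be taken at face value: among the inputs on which it predicts $\alpha$, an $\alpha$ fraction are positive~\cite{Daw82}. B\l{}asiok, Gopalan, Hu, and Nakkiran~\cite{BGHN23} proposed to measure the failure of this property by the $\ell_1$ distance to the nearest calibrated predictor. They used this distance as the benchmark against which other calibration measures are judged.

Qiao~\cite{Qia26} studied the cost of evaluating the benchmark itself. On a domain of size $n$, he showed that exact computation is $\NP$-hard, that additive error $\eps$ is achievable in time $(n/\eps)^{O(1/\eps)}$, and that the number of samples needed for estimation lies between $\Omega(\sqrt n/\eps)$ and $O(n/\eps^2)$. His paper leaves two basic questions open:
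\begin{quote}
\centering\emph{Is an exponential dependence on $1/\eps$ necessary for computation?\\Where between $\sqrt n/\eps$ and $n/\eps^2$ does the sample complexity lie?}
\end{quote}
We answer both.

\subsection{Problem Setup}
Let $\calX$ be a domain of size $n$, $\calD$ a distribution over $\calX\times\zo$, and $f:\calX\to[0,1]$ a predictor. A predictor $g$ is \emph{perfectly calibrated} if $\E_{\calD}[y\mid g(x)]=g(x)$ almost surely. The \emph{calibration distance} $\CalDist_{\calD}(f)$ is the minimum of $\E_{\calD}|f(x)-g(x)|$ over such $g$. We call $\calD$ \emph{uniform} if its $\calX$-marginal is uniform, and \emph{noiseless} if $y$ is determined by $x$.

\paragraph{Sample complexity.} Let $m^\star(n,\eps)$ be the least $m$ with the following property. For every $f$ there is an estimator that, for every $\calD$, maps $m$ independent samples from $\calD$ to a number within $\eps$ of $\CalDist_{\calD}(f)$ with probability at least $0.99$.

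\paragraph{Model of computation.} In the computational problem, $\calD$ and $f$ are given as tables. The algorithm is stated for the real RAM with a floor operation. The hard instances have rational entries written in binary. An FPTAS achieves additive error $\eps$ in time polynomial in the input length and $1/\eps$.

\subsection{Overview of Results}
We start with computation. A simple preprocessing step separates the dependence on $n$ from the dependence on $\eps$.

\begin{theorem}\label{thm:runtime}
The calibration distance can be approximated to additive error $\eps\in(0,1/2)$ in time $O(n)+(1/\eps)^{O(1/\eps)}$.
\end{theorem}

The exponent is essentially the best possible.

\begin{theorem}\label{thm:hardness}
3SAT on $N$ clauses reduces in deterministic polynomial time to approximating the calibration distance on a domain of size $N^{1+o(1)}$, in each of the following cases:
\begin{itemize}
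\item $\calD$ is noiseless and $\eps=N^{-1-o(1)}$.
\item $\calD$ is uniform and $\eps=N^{-3/2-o(1)}$.
\end{itemize}
In particular, neither case admits an FPTAS unless $\mathsf P=\NP$.
\end{theorem}

Suppose that 3SAT has no $2^{O(N^c)}$-time algorithm for any $c<1$. This assumption is weaker than the Exponential Time Hypothesis~\cite{IP01}. \Cref{thm:hardness} then excludes a runtime of $(\text{input length})^{O(\eps^{-c})}$ for every $c<1$ in the noiseless case, and for every $c<2/3$ in the uniform case.

Our main result determines the sample complexity up to a constant factor, with no assumption relating $n$ to $\eps$.

\begin{theorem}\label{thm:sample}
There is a universal constant $\eps_0>0$ such that, for all $n\ge1$ and $\eps\in(0,\eps_0]$,
\[
m^\star(n,\eps)=\Theta\left(\frac{n}{\eps^2\ln(2+n/n_\eps)}\right),
\qquad\text{where } n_\eps\coloneqq\frac{\ln(1/\eps)}{\eps}.
\]
\end{theorem}

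For $n=O(n_\eps)$ the answer is $\Theta(n/\eps^2)$, so the empirical calibration distance analyzed in~\cite{Qia26} is an optimal estimator. For $n\ge\eps^{-1-\Omega(1)}$ it is $\Theta(n/(\eps^2\log n))$. The theorem also covers the transition between these regimes.

\subsection{Related Work}
\paragraph{Distance from calibration.} The closest work is~\cite{Qia26}. We use its approximation scheme and its $O(n/\eps^2)$ sample bound as black boxes. We also borrow two of its ideas: restricting the target predictor to $O(1/\eps)$ values, and certifying a large distance through the ``leftward'' part of the cost. That paper suggests a connection to entropy estimation as a route to better sample bounds.

Gopalan, Stavropoulos, Talwar, and Tankala~\cite{GSTT26} prove a square-root sample lower bound for the upper distance from calibration, when only predictions and labels are observed. The lower distance from calibration is a fractional relaxation and is tractable~\cite{BGHN23,HJTY24}. For distributions that are both uniform and noiseless, Qiao and Zheng~\cite{QZ24} bounded its gap from the true distance by $O(n^{-1/2})$, and Wang and Yang~\cite{WY26} found the sharp order $n^{-2/3}$.

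\paragraph{Estimation of functionals.} Logarithmic savings over learning are well known for additive functionals such as entropy and $\ell_1$ distance~\cite{VV11,JHW18,HO19}. Our \Cref{lem:deconv} is a bivariate relative of the Poisson approximation theorem of Han and Shiragur~\cite{HS21}. To go beyond additive functionals, we use the pinning technique~\cite{Mon08,RT12} in its higher-order form~\cite{YZ14,MR17}. Our sample lower bounds use the tolerant testing bound of Canonne, Jain, Kamath, and Li~\cite{CJKL22} and the moment-matching priors of Cai and Low~\cite{CL11}.

\paragraph{Optimality of approximation schemes.} Nearly tight lower bounds for scheduling schemes were proved by Chen, Jansen, and Zhang~\cite{CJZ14} and by Chen, Tao, and Verschae~\cite{CTV22}. The latter work encodes a gap version of satisfiability with nearly linear-sized integers, using ideas from progression-free sets. \Cref{lem:packing} follows the same strategy. We give a direct proof from Behrend's convexity argument~\cite{Beh46} and permutation routing.

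\subsection{Organization of the Paper}
\Cref{sec:prelim} fixes notation. \Cref{sec:overview} describes the ideas informally, and \Cref{sec:discussion} lists what remains open. \Cref{sec:algorithm,sec:hardness} prove \Cref{thm:runtime,thm:hardness}. \Cref{sec:UB,sec:LB} prove the two directions of \Cref{thm:sample}, with four auxiliary lemmas deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}
We allow unnormalized measures $\theta=(\theta_x)_{x\in\calX}$, where $\theta_x=(\theta_{x,0},\theta_{x,1})\in\bbR_{\ge0}^2$. Element $x$ has \emph{mass} $w_x=\theta_{x,0}+\theta_{x,1}$, \emph{value} $\mu(x)=\theta_{x,1}/w_x$, and \emph{location} $f(x)$. For $P\subseteq\calX$, let $\mu(P)$ be the mass-weighted average value. The values of zero-mass elements and sets are immaterial. Lipschitz constants always refer to the $\ell_1$ norm, and $t_+=\max\{t,0\}$.

\subsection{Partitions and Residuals}
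A predictor is perfectly calibrated exactly when it predicts $\mu(P)$ on each part $P$ of some partition. Define
\[
\cost(P)\coloneqq\sum_{x\in P}w_x|f(x)-\mu(P)|,
\qquad
\lcost(P)\coloneqq\sum_{x\in P}w_x(f(x)-\mu(P))_+.
\]
The second quantity is the \emph{leftward cost}. Let $F(\theta)$ be the least total cost of a partition of $\calX$. Then $F(m\calD)=m\cdot\CalDist_{\calD}(f)$ for $m>0$.

The \emph{residual} of $x$ is $\res(x)\coloneqq w_x(\mu(x)-f(x))$, and $\res(P)\coloneqq\sum_{x\in P}\res(x)$. The identity $\res(P)=\sum_{x\in P}w_x(\mu(P)-f(x))$ gives the following.

\begin{fact}\label{fact:res}
We have $\cost(P)=\res(P)+2\lcost(P)$. Moreover, $\cost(P)\ge|\res(P)|$, with equality if all locations in $P$ lie on the same side of $\mu(P)$.
\end{fact}

\subsection{Linear Summaries}
For $B\subseteq\calX$ and $g:B\to[0,1]$, let $\summ_g(\theta_B)$ be the vector whose first coordinate is $\sum_{x\in B}w_x|f(x)-g(x)|$ and which has a further coordinate
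\[
\sum_{x\in B:\,g(x)=v}(\theta_{x,1}-vw_x)
\]
for each prediction $v$. If $g$ takes values in $V_k\coloneqq\{0,1/k,\ldots,1\}$, we view this as a vector in $\bbR^{k+2}$. Summaries add over disjoint subsets of $\calX$.

\begin{lemma}\label{lem:summary}
Each $\summ_g$ is linear and $2$-Lipschitz, and $F$ is $2$-Lipschitz. For every $k\ge1$,
\[
F(\theta)\le\min_{g:\calX\to V_k}\|\summ_g(\theta)\|_1\le F(\theta)+\|\theta\|_1/k.
\]
\end{lemma}
\begin{proof}
A unit of mass at $(x,y)$ contributes $|f(x)-g(x)|$ to one coordinate and $y-g(x)$ to another. This proves the claim about $\summ_g$. By the triangle inequality, the level sets of any $g$ form a partition of cost at most $\|\summ_g(\theta)\|_1$. An optimal calibrated $g$ has $\|\summ_g(\theta)\|_1=F(\theta)$. So $F$ is the minimum of the $2$-Lipschitz functions $\|\summ_g(\cdot)\|_1$ over all $g:\calX\to[0,1]$. Finally, round an optimal $g$ to the nearest points of $V_k$. This increases the first coordinate by at most $\|\theta\|_1/(2k)$, and the norm of the remaining coordinates by at most the same amount.
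\end{proof}

\section{Technical Overview}\label{sec:overview}
\subsection{Hardness from Exact Packing}
By \Cref{fact:res}, $F\ge\res(\calX)$, with equality exactly when calibration can be achieved without lowering any prediction. Place $K$ ``anchors'' of value $0$ at distinct locations, and ``items'' of value $1$ at location $0$. To stay in place, each anchor needs a certain mass of items. If the supply equals the total demand, then equality requires an exact packing. The gap we obtain is limited by the spacing of the anchors and by the precision of the item masses. A tight exponent therefore calls for a packing problem with nearly linear-sized integers, in whose ``No'' instances many anchors fail.

\subsection{Estimation via Posterior Sampling}
By the minimax theorem, we may assume that $\theta$ has a known prior. We draw $\theta'$ from the posterior and output $F(\theta')$. Although $\theta'$ need not be close enough to $\theta$ in $\ell_1$, the two have nearly the same distance from calibration, for three reasons.

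First, a block of the domain affects the rest only through its summary, which can be described with roughly $n_\eps$ bits. It therefore suffices to compare $\theta$ and $\theta'$ on about $e^{O(n_\eps)}$ Lipschitz tests per block. Second, after we reveal a small fraction of the coordinates of both measures, the coordinates in a typical block are nearly independent. If the blocks are much larger than $n_\eps$, all tests concentrate, and only the one-element marginals matter. Third, comparing these marginals amounts to estimating a small family of additive functionals, for which a logarithmic saving is available. The ratio $n/n_\eps$ determines how small the revealed fraction can be, and hence the size of the saving.

\subsection{Lower Bound from a Hidden Codeword}
Two anchors suffice to express a total variation distance as a calibration distance. This gives $\Omega(n/(\eps^2\log n))$. To improve the logarithm, we use nearly $1/\eps$ pairs of anchors. The calibration constraint at each pair has about $\log(1/\eps)$ bits of precision, enough to hold a small system of linear equations. We choose the system so that the optimal cost measures the correlation of a hidden bit string with a linear code. A random codeword and a uniform string then give different distances, while any small set of their bits is identically distributed. Each bit is hidden further in a group of elements by moment matching. Because the estimator must uncover many bits in one block, it suffices to match $O(\log(2+n/n_\eps))$ moments.

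\section{Discussion}\label{sec:discussion}
\paragraph{The uniform case.} Under the assumption stated after \Cref{thm:hardness}, the optimal power of $1/\eps$ in the exponent of the runtime is $1$ for general and for noiseless distributions. For uniform distributions we only place it in $[2/3,1]$.

\paragraph{An explicit estimator.} The upper bound in \Cref{thm:sample} is information-theoretic, and we make no claim about the runtime of the estimator. It would be interesting to attain the same number of samples in time $n^{O(1)}+(1/\eps)^{O(1/\eps)}$.

\section{A Linear-Time Approximation Scheme}\label{sec:algorithm}
We shrink the domain by bundling light elements, as is commonly done with short jobs in scheduling.

\begin{proof}[Proof of \Cref{thm:runtime}]
Let $k=\Theta(1/\eps)$ be sufficiently large and $\tau=k^{-4}$. Round every location and every value to $V_k$. This changes $F$ by $O(1/k)$, by the definition of cost and \Cref{lem:summary}. There are now at most $(k+1)^2$ classes of elements with equal location and value. Within each class, greedily merge the elements of mass at most $\tau$ into bundles of mass at most $2\tau$, so that all but one bundle have mass above $\tau$. In time $O(n+k^2)$ we obtain an instance with $O(k^4)$ elements.

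Merging cannot decrease $\min_{g:\calX\to V_k}\|\summ_g\|_1$. Conversely, fix $g:\calX\to V_k$ and a class, and let $m_v$ be the light mass in the class that $g$ sends to $v$. Lay the bundles end to end on an interval, cut the interval into pieces of lengths $m_v$, and assign each bundle to the piece containing its left endpoint. The mass sent to each $v$ changes by at most $2\tau$. Over all classes, the summary changes by at most $4\tau(k+1)^3=O(1/k)$ in norm. By \Cref{lem:summary}, merging changes $F$ by $O(1/k)$.

On a domain of size $n'$, the algorithm of~\cite[Theorem~1]{Qia26} achieves error $\eps/2$ in time $(n'/\eps)^{O(1/\eps)}$. We apply it with $n'=O(k^4)$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hardness}
\subsection{A Packing Problem with Small Integers}
\begin{lemma}\label{lem:packing}
There are constants $R\ge3$ and $\alpha>0$ and a polynomial-time algorithm with the following guarantee. Given a 3CNF with $N$ clauses, it outputs integers $z_1,\ldots,z_q\in[-A,A]$ and $K\ge N$, where $2RK\le q\le A\le N^{1+o(1)}$. Call $I\subseteq[q]$ \emph{balanced} if $|I|=R$ and $\sum_{i\in I}z_i=0$.
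\begin{itemize}
\item If the formula is satisfiable, there are $K$ disjoint balanced sets.
\item Otherwise, there are at most $K-\alpha N$ disjoint balanced sets.
\end{itemize}
\end{lemma}

The proof uses two classical results.

\begin{fact}[Quasi-linear PCPs \cite{Din07,BS08,PY91}]\label{fact:pcp}
For some $\alpha>0$, a 3CNF with $N$ clauses can be transformed in polynomial time into one with $N'\in[N,N\log^{O(1)}N]$ clauses, in which each variable occurs $O(1)$ times. Satisfiability is preserved. If the input is unsatisfiable, every assignment violates at least $\alpha N'$ clauses of the output.
\end{fact}

\begin{fact}[Bene\v{s} routing \cite{Ben64}]\label{fact:benes}
Every permutation of $\zo^D$ is a composition of $2D-1$ permutations, each of which changes at most one bit of every string. They can be found in time $2^{O(D)}$.
\end{fact}

\begin{proof}[Proof of \Cref{lem:packing}]
Apply \Cref{fact:pcp}. We may assume that no clause repeats a variable. Let $d=\lceil\sqrt{\log_2N'}\rceil$ and $\ell=2d^2-1$. Give the clauses distinct \emph{addresses} in $\{0,\ldots,2^d-1\}^d$, which we also view as $d^2$-bit strings.

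\paragraph{Routing the conflicts.} A \emph{conflict} is a pair of occurrences of opposite literals. Each clause is involved in $O(1)$ conflicts, so the conflicts split greedily into $O(1)$ matchings on the clauses. For each matching, apply \Cref{fact:benes} to the permutation that swaps matched addresses. Each conflict receives a path $u_0,\ldots,u_\ell$ between the addresses of its two clauses, in which consecutive addresses differ in at most one coordinate. Each address occurs $O(\ell)$ times on all paths together.

\paragraph{A set system.} We create two kinds of \emph{objects}, gates and tokens. Each gate has at most three \emph{options}, each consisting of the gate and some tokens.
\begin{itemize}
\item For each conflict, create tokens $p_0,\ldots,p_\ell$ and gates $g_1,\ldots,g_\ell$, with $p_t$ and $g_t$ at address $u_t$. The options of $g_t$ are $\{g_t,p_{t-1}\}$ and $\{g_t,p_t\}$.
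\item For each clause, create a gate at its address with one option per literal. For each conflict involving that occurrence, the option contains the token $p_0$ or $p_\ell$ at this clause's end of the path.
\end{itemize}
Pad each option to a common constant size $R-1$ with fresh tokens at the address of its gate. Also put $2R$ unused tokens at the address of every gate. Let $K$ be the number of gates. Each address carries $O(\ell)$ objects, and each object lies in at most three options. For each option, fix a coordinate, called its \emph{direction}, outside which the addresses of its members agree.

A satisfying assignment yields $K$ disjoint options. Choose a true literal in each clause. On every path at most one end token is then taken, so the $\ell$ gates on the path can use distinct remaining tokens.

Conversely, take $K-G$ disjoint options, so that $G$ gates are uncovered. Discard every clause whose gate is uncovered. If both occurrences in a conflict are chosen, only $\ell-1$ of its tokens $p_t$ remain, so one of its gates is uncovered. In that case discard one of its two clauses. We have discarded at most $G$ clauses, and the chosen literals of the others are consistent. If the formula is unsatisfiable, this forces $G\ge\alpha N$.

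\paragraph{Encoding by vectors.} Give each object an integer \emph{tag} $\tau\in[0,2^{O(d)}]$. The tag records the index of the object among those at its address $u$. It also records the pair $(i,u_i)$ for each direction $i$ of an option containing the object, where $u_i$ now denotes the $i$th coordinate. Assign to the object the vector
\[
(1,\tau,\tau^2,\ldots,\tau^{R-1},u,\|u\|_2^2).
\]
Assign to each option the negative of the sum of its members' vectors.

We claim that a set of $R$ objects and options has zero sum only if it consists of an option and its members. If the set contains $j$ options, the first coordinate gives $(R-j)-j(R-1)=0$, so $j=1$. By Newton's identities, the $R-1$ chosen objects have the same multiset of tags as the members of the option. Match them according to their tags. Matched objects agree in the address coordinate given by the direction of the option. Delete this coordinate. The members now have a common address $v$, and the chosen objects have addresses $v_1,\ldots,v_{R-1}$ with
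\[
\sum_t v_t=(R-1)v,\qquad\sum_t\|v_t\|_2^2=(R-1)\|v\|_2^2.
\]
Hence $\sum_t\|v_t-v\|_2^2=0$. Matched objects therefore have the same address and index, which proves the claim.

\paragraph{Encoding by integers.} Read each vector as a mixed-radix integer with signed digits. The radix of a coordinate is one more than $R$ times the largest absolute entry in that coordinate. Considering the lowest nonzero digit shows that $R$ of these integers sum to zero if and only if their vectors do. The product of the radices is at most $(R^22^d)^d\cdot2^{O(d)}=N^{1+o(1)}$. The number of integers is $q=O(N'\ell)$, and $q\ge2RK$ because of the unused tokens. Let $A$ be the larger of $q$ and this product.
\end{proof}

Below, asymptotic notation hides the constants $R$ and $\alpha$. In both reductions, a ``Yes'' instance has a partition with zero leftward cost, so $F=\res(\calX)$ by \Cref{fact:res}. Since $\res(\calX)$ is easy to compute, it suffices to bound the leftward cost from below in ``No'' instances.

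\subsection{The Noiseless Case}
\begin{proof}[Proof of \Cref{thm:hardness}, the first part]
Let $a_i=4RA+z_i$ and $T=4R^2A$. Any $R-1$ of the $a_i$ sum to less than $T$, and any $R+1$ to more than $T$. So a set of the $a_i$ sums to $T$ exactly when it is balanced. Also $\sum_ia_i>KT$, as $q\ge2RK$. Create the following elements.
\begin{itemize}
\item For $i\in[q]$, an \emph{item} of mass $a_i$, value $1$, and location $0$.
\item For $j=0,\ldots,K$, an \emph{anchor} of value $0$ and location $o_j/(1+o_j)$, where $o_j=1+j/K$. Its mass is $w_j=T/o_j$ for $j\ge1$, and $w_0=\sum_ia_i-KT$.
\end{itemize}
Note that $\sum_jw_jo_j=\sum_ia_i$.

\paragraph{Analysis of ``Yes'' instances.} Give each anchor $j\ge1$ a balanced set, and give the other items to anchor $0$. The value of each part equals the location of its anchor, so the leftward cost is zero.

\paragraph{Analysis of ``No'' instances.} Fix a partition. Write the value of the part containing anchor $j$ as $o'_j/(1+o'_j)$, and let $\Phi=\sum_jw_j|o_j-o'_j|$. The item mass in parts that contain anchors is $\sum_jw_jo'_j$, so this sum is at most $\sum_jw_jo_j$. Hence $\sum_jw_j(o_j-o'_j)_+\ge\Phi/2$. The derivative of $o/(1+o)$ is at least $1/9$ on $[0,2]$, so the leftward cost is at least $\Phi/18$.

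If a part contains $t\ge2$ of the anchors $1,\ldots,K$, then all but at most one of them have $|o_j-o'_j|\ge1/(2K)$. The part contributes at least $(t-1)T/(4K)\ge t$ to $\Phi$. If $j\ge1$ is the only anchor in its part, then $w_j|o_j-o'_j|\ge1$ unless the items in the part form a balanced set. These cases cover all anchors $j\ge1$ except at most one, which shares a part with anchor $0$. Thus $\Phi\ge\alpha N-1$.

The total mass is $O(A^2)$. After normalization, the calibration distance exceeds its value in the ``Yes'' case by $\Omega(N/A^2)\ge N^{-1-o(1)}$.
\end{proof}

\subsection{The Uniform Case}
With equal masses, the integers must be stored in the values. The new difficulty is that a large part can contain the wrong number of items.

\begin{proof}[Proof of \Cref{thm:hardness}, the second part]
For a sufficiently large constant $C$, let
\[
\eta=\frac1{4R},\qquad u=\frac1{\lceil CA^{3/2}\rceil},\qquad\rho=(R+1)Au.
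\]
All elements have mass $1$. Item $i\in[q]$ has location $0$ and value $1/2+\eta+uz_i$. Each anchor has parameters $(n_j,t_j,h_j)$, location $1/2+h_j$, and value
\[
1/2-n_j\eta-ut_j+(n_j+1)h_j.
\]
There are $K$ \emph{regular} anchors, with parameters $(R,0,ju)$ for $j\in[K]$. There are $q-RK$ \emph{spare} anchors, each with parameters $(1,\sum_iz_i/(q-RK),0)$. Since $|t_j|\le2A$, both $|uz_i|$ and $|(n_j+1)h_j-ut_j|$ are at most $\rho$. In particular, all values lie in $[0,1]$.

For a part $P$, write $\mu(P)=1/2+h_P$, and let $e_P$ be its number of items minus $\sum_{j\in P}n_j$. Here $j$ ranges over anchors and $i$ over items. Then $|P|=e_P+\sum_{j\in P}(n_j+1)$, and summing the values in $P$ gives
\begin{gather}
\bigl||P|h_P-e_P\eta\bigr|\le|P|\rho,\label{eq:coarse}\\
\sum_{j\in P}(n_j+1)(h_P-h_j)=e_P(\eta-h_P)+u\Bigl(\sum_{i\in P}z_i-\sum_{j\in P}t_j\Bigr).\label{eq:fine}
\end{gather}
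In a ``Yes'' instance, give each regular anchor a balanced set and put everything else in one part. By \eqref{eq:fine}, no anchor moves, and the leftward cost is zero.

Now fix a partition in a ``No'' instance. Let $\Phi_P=\sum_{j\in P}(n_j+1)|h_P-h_j|$ and $\Phi=\sum_P\Phi_P$.

\paragraph{The leftward cost is $\Omega(\Phi)$.} We claim that $-e_Ph_P\le\Phi_P/2$ for every part. We may assume $e_Ph_P<0$. Then \eqref{eq:coarse} gives $|h_P|\le\rho$ and $1\le|e_P|\le|P|\rho/\eta\le|P|/2$. So $|P|\ge\eta/\rho$, and $P$ contains at least $|P|/(2R+2)$ anchors. If at least half of them are spare, then
\[
\Phi_P\ge\frac{|P||h_P|}{2R+2}\ge2|e_Ph_P|.
\]
Otherwise $P$ contains $t=\Omega(|P|)$ regular anchors, with $t\ge2$. Their locations are at least $u$ apart, so $\Phi_P\ge u\lfloor t^2/4\rfloor=\Omega(u|P|/\rho)$. On the other hand, $|e_Ph_P|\le|P|\rho^2/\eta$. Since $u/\rho^3=\Omega(C^2)$, the claim follows.

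Summing \eqref{eq:fine} over the parts gives
\[
\sum_P\sum_{j\in P}(n_j+1)(h_P-h_j)=-\sum_Pe_Ph_P\le\Phi/2.
\]
Hence $\sum_P\sum_{j\in P}(n_j+1)(h_j-h_P)_+\ge\Phi/4$, and the leftward cost is at least $\Phi/(4R+4)$.

\paragraph{$\Phi$ is large.} Suppose that $P$ has at least two anchors, of which $t\ge1$ are regular. They occupy at least $\max\{t,2\}$ locations that are at least $u$ apart, so $\Phi_P\ge tu/2$. Suppose instead that $P$ has a single anchor $j$, which is regular. If $e_P\ne0$, then $|P|\le(R+2)|e_P|$, and \eqref{eq:coarse} gives $|h_P-h_j|\ge\eta/(R+2)-2\rho\ge u$. If $e_P=0$, then \eqref{eq:fine} gives $\Phi_P\ge u$ unless the items in $P$ are balanced. Altogether $\Phi\ge\alpha Nu/2$.

There are at most $2A$ elements, so the normalized gap is $\Omega(Nu/A)\ge N^{-3/2-o(1)}$.
\end{proof}

\section{Sample Upper Bound for Estimation}\label{sec:UB}
\subsection{Few Tests per Block}
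The next lemma contains all that we use about the structure of $F$.

\begin{lemma}\label{lem:tests}
Let $\calB$ be a partition of $\calX$ into $r$ blocks, $k\ge1$ an integer, and $m>0$. For each $B\in\calB$ there is a family $\calH_B$ of at most $(5kr)^{k+2}$ $1$-Lipschitz functions of $\theta_B$ such that, whenever $\|\theta\|_1=\|\theta'\|_1=m$,
\[
|F(\theta')-F(\theta)|\le\frac{3m}k+2\sum_{B\in\calB}\max_{h\in\calH_B}|h(\theta'_B)-h(\theta_B)|.
\]
\end{lemma}
\begin{proof}
The $\ell_1$ ball of radius $2m$ in $\bbR^{k+2}$ has an $m/(kr)$-net of size at most $(1+4kr)^{k+2}$. For each $t$ in the net, let $\calH_B$ contain
\[
h_t(\theta_B)=\frac12\min_{g:B\to V_k}\|\summ_g(\theta_B)-t\|_1.
\]
Choose $g:\calX\to V_k$ with $\|\summ_g(\theta)\|_1\le F(\theta)+m/k$, and let $t_B$ be a net point nearest to $\summ_g(\theta_B)$. Then $\|\sum_Bt_B\|_1\le F(\theta)+2m/k$ and $2\sum_Bh_{t_B}(\theta_B)\le m/k$. Combine the minimizers in the definitions of $h_{t_B}(\theta'_B)$ into one predictor. By \Cref{lem:summary},
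\[
F(\theta')\le\Bigl\|\sum_Bt_B\Bigr\|_1+2\sum_Bh_{t_B}(\theta'_B)
\le F(\theta)+\frac{3m}k+2\sum_B\bigl[h_{t_B}(\theta'_B)-h_{t_B}(\theta_B)\bigr].
\]
The other direction is symmetric.
\end{proof}

\subsection{Pinning, Concentration, and Deconvolution}
For finitely supported random variables $(X_x)_{x\in B}$ and $Z$, the conditional \emph{total correlation} is
\[
\TC(X_B\mid Z)\coloneqq\sum_{x\in B}H(X_x\mid Z)-H(X_B\mid Z).
\]
It equals the expected KL divergence of the conditional law of $X_B$ from the product of its marginals. The following form of the pinning lemma is proved in Appendix~\ref{app:UB}.

\begin{lemma}\label{lem:pinning}
Let each of $(X_x)_{x\in\calX}$ take at most $A$ values, and let $b,J$ be positive integers with $Jb<n$. There are a set $S\subseteq\calX$ of size at most $Jb$ and a partition $\calB$ of $\calX$ into at most $n/b+2$ blocks such that $\sum_{B\in\calB}\TC(X_B\mid X_S)\le n\ln(A)/J$.
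\end{lemma}

The next bound is a standard consequence of the entropy method (cf.~\cite{Mar86}).

\begin{lemma}\label{lem:concentration}
Let $Q$ be a product distribution on a finite product space, and let $P$ be any distribution on it. Suppose that changing coordinate $x$ changes each of the functions $G_1,\ldots,G_M$ by at most $c_x$. Then
\[
\E_P\max_i|G_i-\E_QG_i|\le\sqrt{\frac12\Bigl(\sum_xc_x^2\Bigr)\bigl(\KL(P\|Q)+\ln(2M)\bigr)}.
\]
\end{lemma}
\begin{proof}
Let $G$ denote the maximum. For $\lambda>0$, the bounded differences inequality gives $\E_Qe^{\lambda G}\le2M\exp(\lambda^2\sum_xc_x^2/8)$. Substitute this into the Donsker--Varadhan inequality $\lambda\E_PG\le\KL(P\|Q)+\ln\E_Qe^{\lambda G}$, and optimize $\lambda$.
\end{proof}

Finally, a Lipschitz function of two Poisson rates has a bounded estimator with small bias. For a vector $\lambda$, $\Poi(\lambda)$ denotes a vector of independent Poisson variables. The proof is in Appendix~\ref{app:UB}.

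\begin{lemma}\label{lem:deconv}
Let $L\ge1$, and let $\phi:\bbR_{\ge0}^2\to[-M,M]$ be $1$-Lipschitz. There is $\psi:\bbZ_{\ge0}^2\to\bbR$ with $\|\psi\|_\infty=O(Me^{L/2})$ such that, for all $\lambda\in\bbR_{\ge0}^2$,
\[
\bigl|\E_{Y\sim\Poi(\lambda)}\psi(Y)-\phi(\lambda)\bigr|=O\bigl(\sqrt{\|\lambda\|_1/L}+1/L\bigr).
\]
\end{lemma}

\subsection{A Posterior Sample Has the Right Distance}
\begin{lemma}\label{lem:posterior}
Let $k\ge2$ and $q\ge3$ be integers with $n\ge q^{16}k\ln k$, and let $L=\ln q$. Draw $\theta$ from any finitely supported prior on measures of total mass $m$. Given $\theta$, draw $Y^0,Y\sim\Poi(\theta)$ independently. Let $\theta'$ be a fresh draw from the posterior given $(Y^0,Y)$. Then
\[
\E|F(\theta')-F(\theta)|\le3m/k+O\bigl(\sqrt{mn/L}+n/L\bigr).
\]
\end{lemma}
\begin{proof}
The only property of $\theta'$ that we need is that $(\theta',Y^0,Y)$ has the same law as $(\theta,Y^0,Y)$.

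\paragraph{Localization.} Let $\sigma_x=\sqrt{1+\|Y^0_x\|_1}$ and $\Xi=\sqrt{n\sum_x\sigma_x^2}$. Note that $\E\,\Xi\le\sqrt{n(m+n)}$. Define the grid
\[
\Gamma_x=\bigl\{Y^0_x+(\sigma_x/q)(i,j):i,j\in\bbZ,\ |i|,|j|\le q^2\bigr\}\cap\bbR_{\ge0}^2.
\]
Let $U_x$ and $U'_x$ be the points of $\Gamma_x$ nearest to $\theta_x$ and $\theta'_x$, with a fixed rule for ties. Considering whether $|\theta_{x,y}-Y^0_{x,y}|$ exceeds $q\sigma_x$, we get
\[
|\theta_{x,y}-U_{x,y}|\le\frac{\sigma_x}q+\frac{(\theta_{x,y}-Y^0_{x,y})^2}{q\sigma_x}.
\]
A Poisson variable $N$ of rate $\lambda>0$ has $\E(N-\lambda)^4=\lambda+3\lambda^2$ and $\E[1/(1+N)]\le1/\lambda$. By Cauchy--Schwarz, the right-hand side above has expectation $O(\sqrt{1+\|\theta_x\|_1}/q)$ given $\theta$. Summing over $x$ and $y$,
\begin{equation}\label{eq:round}
\E\|\theta-U\|_1=\E\|\theta'-U'\|_1=O\bigl(\sqrt{n(m+n)}/q\bigr).
\end{equation}
In the next three steps we condition on $Y^0$, and write $\E_0$ for the conditional expectation. All choices may depend on $Y^0$.

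\paragraph{Pinning.} Apply \Cref{lem:pinning} to $X_x=(U_x,U'_x)$ with $A=(2q^2+1)^4$, $J=q^5$, and $b=\lfloor n/q^{11}\rfloor$. Let $Z=X_S$. As $\ln A=O(q)$, the variable $Z$ takes $e^{O(n/q^5)}$ values. The partition $\calB$ has $r=O(q^{11})$ blocks. The families from \Cref{lem:tests} satisfy $\ln(2|\calH_B|)=O(qk\ln k)$. By the assumption on $n$,
\begin{equation}\label{eq:entropy}
\sum_{B\in\calB}\bigl[\TC(X_B\mid Z)+\ln(2|\calH_B|)\bigr]=O(n/q^4+q^{12}k\ln k)=O(n/q^4).
\end{equation}

\paragraph{From blocks to marginals.} Let $W_{x,z}$ be the $1$-Wasserstein distance between the laws of $U_x$ and $U'_x$ given $Z=z$. Given $Z=z$, let $P$ be the law of $X_B$ and $Q$ the product of its marginals. Under $Q$, each of $U_B$ and $U'_B$ has independent coordinates. Coupling their laws coordinate by coordinate gives, for every $1$-Lipschitz $h$,
\[
\bigl|\E_Q[h(U'_B)-h(U_B)]\bigr|\le\sum_{x\in B}W_{x,z}.
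\]
Apply \Cref{lem:concentration} to the functions $h(U'_B)-h(U_B)$ for $h\in\calH_B$, with $c_x=8q\sigma_x$. Average over $z$ and sum over $B$. Jensen's inequality, Cauchy--Schwarz, and \eqref{eq:entropy} give
\begin{equation}\label{eq:blocks}
\E_0\sum_B\max_{h\in\calH_B}|h(U'_B)-h(U_B)|\le\E_0\sum_xW_{x,Z}+O(\Xi/q).
\end{equation}

\paragraph{The marginals are close.} By Kantorovich duality, there are $1$-Lipschitz functions $\phi_{x,z}$ on $\Gamma_x$ with
\[
W_{x,z}=\E_0[\phi_{x,z}(U_x)-\phi_{x,z}(U'_x)\mid Z=z].
\]
Normalize them to vanish at $Y^0_x$, so that $|\phi_{x,z}|\le2q\sigma_x$. Extend them to $\bbR_{\ge0}^2$ with the same bound and Lipschitz constant. \Cref{lem:deconv} supplies estimators $\psi_{x,z}$ bounded by $O(q^{3/2}\sigma_x)$. Put
\[
\Phi_z(U)=\sum_x\phi_{x,z}(U_x),\qquad\Psi_z(Y)=\sum_x\psi_{x,z}(Y_x).
\]
Given $Y^0$, the pairs $(U,Y)$ and $(U',Y)$ have the same law. Adding and subtracting $\Psi_Z(Y)$ therefore gives
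\[
\E_0\sum_xW_{x,Z}=\E_0[\Phi_Z(U)-\Phi_Z(U')]\le2\,\E_0\max_z|\Phi_z(U)-\Psi_z(Y)|.
\]
For every $z$ we have $|\Phi_z(U)-\Phi_z(\theta)|\le\|U-\theta\|_1$. By \Cref{lem:deconv} and Cauchy--Schwarz, we also have
\[
\bigl|\Phi_z(\theta)-\E_0[\Psi_z(Y)\mid\theta]\bigr|=O\bigl(\sqrt{mn/L}+n/L\bigr).
\]
Given $\theta$ and $Y^0$, each $\Psi_z(Y)$ is a sum of independent bounded variables. There are $e^{O(n/q^5)}$ choices of $z$, so Hoeffding's maximal inequality gives
\[
\E_0\max_z\bigl|\Psi_z(Y)-\E_0[\Psi_z(Y)\mid\theta]\bigr|
=O\Biggl(\sqrt{\frac n{q^5}\cdot q^3\sum_x\sigma_x^2}\Biggr)=O(\Xi/q).
\]
Consequently,
\begin{equation}\label{eq:marginals}
\E_0\sum_xW_{x,Z}\le2\,\E_0\|U-\theta\|_1+O\bigl(\sqrt{mn/L}+n/L+\Xi/q\bigr).
\end{equation}

\paragraph{Combining the bounds.} Apply \Cref{lem:tests} to $\theta$ and $\theta'$. Replacing them by $U$ and $U'$ in the tests costs at most $2\|\theta-U\|_1+2\|\theta'-U'\|_1$. Now use \eqref{eq:blocks} and \eqref{eq:marginals}, average over $Y^0$, and use \eqref{eq:round}. The lemma follows because $\sqrt{n(m+n)}/q\le\sqrt{mn/L}+n/L$.
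\end{proof}

\subsection{From Priors to the Worst Case}
\begin{proof}[Proof of \Cref{thm:sample}, the upper bound]
Let $C$ be a large constant, $k=\lceil C/\eps\rceil$, and $q=\lfloor(n/(k\ln k))^{1/16}\rfloor$. If $q<3$, then $n=O(n_\eps)$, and the bound $m^\star=O(n/\eps^2)$ of~\cite[Theorem~3]{Qia26} suffices. Otherwise $L=\ln q=\Omega(\ln(2+n/n_\eps))$. Set $m=\lceil Cn/(\eps^2L)\rceil$.

Fix a finitely supported prior on $\calD$, and apply \Cref{lem:posterior} to $\theta=m\calD$. For large $C$, it gives $\E|F(\theta')/m-\CalDist_{\calD}(f)|\le\eps/400$. Output the multiple of $\eps$ nearest to $F(\theta')/m$. By Markov's inequality, the error exceeds $\eps$ with probability at most $1/200$. Generating $(Y^0,Y)$ takes $\Poi(2m)$ samples, which exceeds $400m$ with probability at most $1/200$. Thus, for every such prior, some estimator with $400m$ samples succeeds with average probability at least $0.99$.

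There are finitely many possible samples and outputs. So the randomized estimators form a compact convex set, on which the success probability for each $\calD$ is linear. By the minimax theorem, for every finite set of distributions, a single estimator succeeds with probability at least $0.99$ on each of them. By compactness, a single estimator does so for all $\calD$.
\end{proof}

\section{Sample Lower Bound for Estimation}\label{sec:LB}
\subsection{Large Domains}
We use the following case of~\cite[Theorem~1]{CJKL22}. For sufficiently small $\delta$, testing whether an unknown distribution $p$ on $[n]$ and a given distribution $q$ satisfy $\|p-q\|_1\le\delta$ or $\|p-q\|_1\ge2\delta$, with success probability $4/5$, requires $\Omega(n/(\delta^2\log n))$ samples in the worst case.

\begin{lemma}\label{lem:large}
For sufficiently small $\eps$ and $n\ge1/\eps$, we have $m^\star(n,\eps)=\Omega(n/(\eps^2\log n))$.
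\end{lemma}
\begin{proof}
Given $p$ and $q$ on $[n-2]$, place element $i$ at $1/2$ with $\theta_i=(q_i,p_i)$. Its residual is $(p_i-q_i)/2$. Add two anchors of mass $4$: one of value $0$ at $1/4$, and one of value $1$ at $3/4$. Their residuals are $-1$ and $1$.

A partition that joins the anchors costs at least $2$. By \Cref{fact:res}, one that separates them costs at least $2-\dTV(p,q)$. To attain this cost, put $\{i:p_i>q_i\}$ with the first anchor and the other elements with the second. The two parts have values at most $1/5$ and at least $4/5$, so \Cref{fact:res} holds with equality.

The total mass is $10$, and hence $\CalDist_{\calD}(f)=(2-\dTV(p,q))/10$. A sample from $\calD$ can be simulated with at most one sample from $p$. An estimate with error $\eps$ therefore solves the testing problem with $\delta=50\eps$.
\end{proof}

For smaller domains we prove the following lemma. Its instances consist of $k$ blocks, each hiding $b$ bits in groups of $s$ elements.

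\begin{lemma}\label{lem:small}
There are positive constants $s_0,b_0,c_0$ with the following property. Let $s\ge s_0$ be an even integer, and let $b\ge b_0$ and $k\ge1$ be integers such that
\begin{equation}\label{eq:params}
s^{5b}\le\frac1\eps,\qquad k\le s^{10b},\qquad k\le\frac{c_0}{\eps\ln^2s},\qquad2ksb\le n.
\end{equation}
Then $m^\star(n,\eps)=\Omega(ksb/(\eps^2\ln s))$.
\end{lemma}

Throughout its proof, $s_0$ and $b_0$ are sufficiently large and $c_0$ is sufficiently small.

\subsection{The Hard Instance}
\paragraph{The priors.} Let $L=2\lceil\ln s\rceil$. By~\cite[Lemma~1]{CL11}, there are symmetric distributions $\nu_0,\nu_1$ on $[-1,1]$ whose first $L$ moments agree and which satisfy $\E_{\nu_1}|t|-\E_{\nu_0}|t|=\Theta(1/L)$. Write
\[
\E_{\nu_z}|t|=\kappa+2\gamma(2z-1),\qquad\text{where }\kappa\in[0,1]\text{ and }\gamma=\Theta(1/L).
\]

\paragraph{The code.} We need a sparse generator with bounded independence, of the kind studied by Siegel~\cite{Sie04}. Appendix~\ref{app:LB} contains the standard argument.

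\begin{lemma}\label{lem:code}
Let $\rho=10^{-8}$. There is $\beta>0$ such that, for all large $b$, there are indices $l(i,1),l(i,2),l(i,3)\in[\lfloor\rho b\rfloor]$ for $i\in[b]$ with the following property. For uniform $y\in\zo^{\lfloor\rho b\rfloor}$, any set of at most $\beta b$ of the bits $c_i=y_{l(i,1)}\oplus y_{l(i,2)}\oplus y_{l(i,3)}$ is uniformly distributed.
\end{lemma}

Let $\calC\subseteq\zo^b$ be the linear code formed by these strings $c$. It has at most $2^{\rho b}$ words.

\paragraph{The linear system.} Consider the following $2b$ linear forms in binary variables $y_l$, $c_i$, $e_i$, and $x_{i,1},\ldots,x_{i,s}$:
\begin{equation}\label{eq:forms}
\frac s2\bigl(y_{l(i,1)}+y_{l(i,2)}+y_{l(i,3)}-c_i-2e_i\bigr),
\qquad
\sum_{t=1}^sx_{i,t}-\frac s2c_i
\qquad(i\in[b]).
\end{equation}
If they all vanish, then $c\in\calC$ and exactly $c_is/2$ of the variables $x_{i,t}$ equal $1$. For $u\in\bbZ^{2b}$, let $\langle u\rangle\coloneqq\sum_lu_l(4s)^{l-1}$.

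\begin{definition}\label{def:instance}
Let $a=200\eps/\gamma$, $W=5sb$, $\Lambda=140000/\gamma$, and $v_j=1/2+2\Lambda aj$. The domain consists of blocks $\calX_1,\ldots,\calX_k$. Block $j$ has a hidden string $z_j\in\zo^b$. Each of its elements $x$ has a column $A_x\in\bbZ^{2b}$ and an offset.
\begin{itemize}
\item There is one element for each variable that occurs in \eqref{eq:forms}. Its column is the coefficient vector of the variable, its mass is $\|A_x\|_1$, and its location is $v_j$. These masses sum to $4.5sb\le W$.
\item The elements for $x_{i,1},\ldots,x_{i,s}$ are the \emph{data elements} of group $(j,i)$. Each has mass $1$ and offset $a(t_x-\kappa)$, where $t_x\sim\nu_{z_{j,i}}$ independently. The elements for the other variables have offset $0$.
\item The \emph{left anchor} has mass $4W$, location $v_j-a$, offset $-2aW$, and column $0$.
\item The \emph{right anchor} has mass $4W$, location $v_j+a$, and offset $2aW$. Its column makes the columns of the block sum to zero.
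\end{itemize}
The value of $x$ is chosen so that $\res(x)$ equals $10aW\langle A_x\rangle$ plus its offset. The strings $z_j$ are independent. They are uniform on $\calC$ in the \emph{planted case} and uniform on $\zo^b$ in the \emph{null case}.
\end{definition}

Every element has $w_x\ge\|A_x\|_1$, and $a=O(\eps\ln s)$. So, by \eqref{eq:params},
\[
|\mu(x)-1/2|\le2\Lambda ak+3a+10aW(4s)^{2b}\le1/4
\]
for every choice of the $t_x\in[-1,1]$. The same bound holds for the locations. There are at most $2ksb\le n$ elements, and we pad the domain with elements of mass zero. The masses are deterministic, and their total lies between $ksb$ and $45ksb$.

\subsection{The Distance Separates the Two Cases}
Let $\delta(P)$ be the total offset of the data elements in $P$. Each contributes at most $2a$ in absolute value, so $|\delta(P)|\le aW$ for $P\subseteq\calX_j$. Let $T_{j,i}$ be the sum of the $s/2$ largest numbers $t_x-\kappa$ in group $(j,i)$. Define
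\[
M_j=\max_{c\in\calC}\sum_ic_iT_{j,i},\qquad
F_j=4aW+\delta(\calX_j)-2aM_j,\qquad
G=a\gamma ksb.
\]
Since $0\in\calC$, we have $M_j\ge0$ and $F_j\le5aW$.

We must rule out savings from mixing different blocks. The following bound on carries, proved in Appendix~\ref{app:LB}, shows that a few foreign elements can only mask a small violation of the equations.

\begin{lemma}\label{lem:carry}
If $u,u'\in\bbZ^{2b}$ satisfy $\langle u+u'\rangle=0$ and $\|u\|_\infty\le2s$, then $\|u\|_1\le2\|u'\|_1$.
\end{lemma}

\begin{lemma}\label{lem:value}
Every realization of the instance satisfies $\sum_jF_j-0.01G\le F\le\sum_jF_j$.
\end{lemma}
\begin{proof}
For the upper bound, fix $j$ and a codeword $c$ that attains $M_j$. Extend $c$ to a zero of \eqref{eq:forms} that selects the $s/2$ data elements with the largest $t_x$ in each group with $c_i=1$. Let $P$ consist of the left anchor and the elements whose variables equal $1$, and let $P'=\calX_j\setminus P$. The columns in each part sum to zero. Hence $\res(P)=-2aW+\delta(P)\le-aW$, and
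\[
\sum_{x\in P}w_x\bigl(\mu(x)-(v_j-a)\bigr)\le\res(P)+aW\le0.
\]
So $\mu(P)\le v_j-a$, and symmetrically $\mu(P')\ge v_j+a$. By \Cref{fact:res}, the two parts cost $\res(P')-\res(P)=F_j$.

\paragraph{Little mass leaves its block.} For the lower bound, fix an optimal partition. Its cost is at most $5akW$. Let $\calX'_j$ be the union of the parts whose values lie in $[v_j-\Lambda a,v_j+\Lambda a)$. These sets are disjoint. Let $S_j$ be the mass of the symmetric difference of $\calX_j$ and $\calX'_j$. An element of $\calX_j\setminus\calX'_j$ moves by at least $\Lambda a/2$, so all such elements together have mass at most $10kW/\Lambda$. Each is counted in at most two of the $S_j$. Thus $\sum_jS_j\le20kW/\Lambda$.

It suffices to show that the parts in $\calX'_j$ cost at least $F_j-14aS_j$, since $14a\cdot20kW/\Lambda=0.01G$.

\paragraph{Degenerate cases.} Recall that $F_j\le5aW$. The claim is trivial if $S_j\ge W$, so assume $S_j<W$. Then $\calX'_j$ contains both anchors of block $j$ and no other anchor. Also $|\delta(P)|\le3aW$ for all $P\subseteq\calX'_j$. If the two anchors share a part, that part costs at least $8aW$. If a part $P\subseteq\calX'_j$ has $\sum_{x\in P}\langle A_x\rangle\ne0$, it costs at least
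\[
|\res(P)|\ge10aW-2aW-3aW=5aW.
\]
In both cases the claim holds.

\paragraph{The main case.} Otherwise, let $P$ be the part containing the left anchor. Bound its cost from below by $-\res(P)$, and bound the cost of each other part from below by its residual. The total is at least
\begin{equation}\label{eq:main-case}
4aW+\delta(\calX'_j)-2\delta(P)\ge4aW+\delta(\calX_j)-2\delta(P\cap\calX_j)-6aS_j.
\end{equation}
Membership in $P$ defines a binary assignment to the variables of block $j$. Let $u=\sum_{x\in P\cap\calX_j}A_x$ be the vector of values of the forms \eqref{eq:forms} under this assignment, and let $u'=\sum_{x\in P\setminus\calX_j}A_x$. Then $\|u\|_\infty\le3s/2$ and $\|u'\|_1\le S_j$. By \Cref{lem:carry}, $\|u\|_1\le2S_j$.

Let $c^\star$ be the codeword generated by the $y$-variables of this assignment, and let $N_i$ be the number of elements of group $(j,i)$ in $P$. If $c_i\ne c^\star_i$, the first form with index $i$ has absolute value at least $s/2$. Therefore $\sum_i|N_i-c^\star_is/2|\le\|u\|_1$. By adding or removing at most this many data elements, we obtain exactly $c^\star_is/2$ from each group. Hence
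\[
\delta(P\cap\calX_j)\le aM_j+2a\|u\|_1\le aM_j+4aS_j.
\]
So \eqref{eq:main-case} is at least $F_j-14aS_j$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $F_0=4akW-a\kappa ksb$. In the planted case, $F\le F_0-0.79G$ with probability at least $0.98$. In the null case, $F\ge F_0-0.05G$ with probability at least $0.98$.
\end{lemma}
\begin{proof}
Fix a group. By symmetry, each $t_x$ can be written as $|t_x|$ times an independent uniform sign. Let $N_+$ be the number of positive signs. The sum of the $s/2$ largest $t_x$ differs from $\sum_x(t_x)_+$ by at most $|N_+-s/2|$. Both $N_+$ and $\sum_x(t_x)_+$ have standard deviation at most $\sqrt s/2$. It follows that
\[
\E|T_{j,i}-\gamma s(2z_{j,i}-1)|\le\sqrt s.
\]
Let $D=\sum_j\max_{c\in\calC}\sum_ic_i(2z_{j,i}-1)$. Since $\sum_jF_j=F_0+a\sum_xt_x-2a\sum_jM_j$, we get
\[
\E\Bigl|\sum_jF_j-(F_0-2a\gamma sD)\Bigr|\le a\sqrt{ksb}+2akb\sqrt s\le\frac{3G}{\gamma\sqrt s}.
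\]
For $s\ge s_0$, this deviation is at most $0.01G$ with probability at least $0.99$.

In the planted case, taking $c=z_j$ shows that $D\ge\sum_{j,i}z_{j,i}$. These bits are uniform and pairwise independent. By Chebyshev's inequality, $D\ge0.4kb$ with probability at least $0.99$. In the null case, Hoeffding's maximal inequality gives $\E D\le k\sqrt{2b\ln|\calC|}\le\sqrt{2\rho}\,kb$. As $D\ge0$, we have $D\le0.015kb$ with probability at least $0.99$. Now apply \Cref{lem:value}.
\end{proof}

\subsection{Lower Bound for Distinguishing}
\begin{lemma}\label{lem:indist}
For a sufficiently small constant $c>0$ and $m\le cksb/(\eps^2\ln s)$, the laws of a sample of size $\Poi(2m)$ in the planted and null cases are within total variation distance $0.01$.
\end{lemma}
\begin{proof}
Given the strings $z_j$, the label counts of different elements are independent. Only the counts of data elements depend on these strings. A data element with $t_x=t$ has Poisson counts with rates $\lambda(\mu_0+at)$ and $\lambda(1-\mu_0-at)$. Here $\lambda\le2m/(ksb)$ and $\mu_0\in[1/4,3/4]$ are deterministic.

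Let $\ell_t$ be the likelihood ratio of these counts with respect to $t=0$. Under $t=0$, a direct computation gives
\[
\E[\ell_t\ell_{t'}]=e^{\omega tt'},\qquad\text{where }\omega=\frac{\lambda a^2}{\mu_0(1-\mu_0)}=O(cL).
\]
Let $\Delta$ be the total variation distance between the mixtures over $\nu_0$ and $\nu_1$. By Cauchy--Schwarz and moment matching,
\[
4\Delta^2\le\E\Bigl(\int\ell_t\,d(\nu_1-\nu_0)\Bigr)^2
=\sum_{l>L}\frac{\omega^l}{l!}\bigl(\E_{\nu_1}t^l-\E_{\nu_0}t^l\bigr)^2
\le4\sum_{l>L}\Bigl(\frac{e\omega}L\Bigr)^l.
\]
Since $L\ge2\ln s$, a small enough $c$ ensures $s\Delta\le p\coloneqq s^{-12/\beta}$.

The law of the counts in a group with hidden bit $z$ can therefore be written as $(1-p)Q+pQ_z$, where $Q$ does not depend on $z$. Equivalently, each group is independently \emph{exposed} with probability $p$, and unexposed groups ignore their bits. The probability that some block has more than $\beta b$ exposed groups is at most
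\[
k\,2^bp^{\beta b}\le(2/s^2)^b\le0.01.
\]
Conditioned on any other exposure pattern, the two cases have the same law by \Cref{lem:code}.
\end{proof}

\subsection{Choosing the Parameters}
\begin{proof}[Proof of \Cref{lem:small}]
After normalization, the thresholds in \Cref{lem:gap} differ by at least $0.74G/(45ksb)>3\eps$. So an estimator with error $\eps$ identifies each case with probability at least $0.97$. Let $m=\lfloor cksb/(\eps^2\ln s)\rfloor$, which is at least $100$ by \eqref{eq:params}. A sample of size $\Poi(2m)$ contains at least $m$ points with probability at least $0.99$. An estimator with $m$ samples would therefore contradict \Cref{lem:indist}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:sample}, the lower bound]
Let $Q=n/n_\eps$ and $c_1=1/(15b_0)$, taking $b_0$ to be an integer. If $Q\ge\eps^{-c_1}$, then $\ln n=O(\ln Q)$, and \Cref{lem:large} gives the result.

Otherwise, let $s$ be the least even integer that is at least $s_0(1+Q)^2$. Then $\ln s=\Theta(\ln(2+Q))$. For small $\eps$, also $\ln s\le3c_1\ln(1/\eps)$. Hence
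\[
b^\star\coloneqq\left\lfloor\frac{\ln(1/\eps)}{5\ln s}\right\rfloor\ge b_0
\qquad\text{and}\qquad
s^{5b^\star}\le\frac1\eps\le s^{10b^\star}.
\]
By \Cref{lem:small}, it suffices to satisfy \eqref{eq:params} with $ksb=\Omega(n)$.

If $n\ge2sb^\star$, take $b=b^\star$ and
\[
k=\min\left\{\left\lfloor\frac n{2sb}\right\rfloor,\left\lfloor\frac{c_0}{\eps\ln^2s}\right\rfloor\right\}\ge1.
\]
Then \eqref{eq:params} holds, and $ksb=\Omega(\min\{n,n_\eps s/\ln^3s\})=\Omega(n)$.

If $n<2sb^\star$, then $n\le s\ln(1/\eps)\le n_\eps$, so $Q\le1$ and $s=O(1)$. Take $k=1$ and $b=\lfloor n/(2s)\rfloor$. This works unless $b<b_0$, in which case $n=O(1)$. Then the required bound $\Omega(1/\eps^2)$ already holds on one element with $f=0$, where the calibration distance is the bias of a coin.
\end{proof}

\appendix
\section{Omitted Proofs for Section~\ref{sec:UB}}\label{app:UB}
\begin{proof}[Proof of \Cref{lem:pinning}]
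For a uniformly random ordering $\pi$ of $\calX$ and $0\le t<n$, let
\[
h_t=\E_\pi H(X_{\pi(t+1)}\mid X_{\pi(1)},\ldots,X_{\pi(t)}).
\]
This sequence is non-increasing and lies in $[0,\ln A]$. So some $t\in\{0,b,\ldots,(J-1)b\}$ has $h_t-h_{t+b}\le\ln(A)/J$. Let $S$ consist of the first $t$ elements. Cut the remaining elements into consecutive blocks of size $b$, the last possibly smaller. By symmetry, a block $B$ of size $b'\le b$ has
\[
\E_\pi\TC(X_B\mid X_S)=\sum_{i=0}^{b'-1}(h_t-h_{t+i})\le b'\ln(A)/J.
\]
Add $S$ as one more block; its conditional total correlation is zero. Sum over the blocks, and fix an ordering for which the sum is at most its expectation.
\end{proof}

\begin{proof}[Proof of \Cref{lem:deconv}]
We smooth $\phi$ as a function of the square roots of the rates. Let $K$ be the probability density on $\bbR$ proportional to
\[
\left(\frac{\sin(\sqrt L\,u/4)}{\sqrt L\,u/4}\right)^4.
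\]
It is even and entire, and its second moment is $O(1/L)$. The inequality $|\sin z/z|\le e^{|\operatorname{Im}z|}\min\{1,1/|\operatorname{Re}z|\}$ gives $\int_{\bbR}|K(u-t)|\,dt=O(e^{\sqrt L|\operatorname{Im}u|})$ for complex $u$. It also shows that
\[
\iint_{\bbR^2}\phi(t_0^2,t_1^2)K(u_0-t_0)K(u_1-t_1)\,dt_0\,dt_1
\]
converges locally uniformly in $(u_0,u_1)\in\mathbb C^2$. The result is entire and even in each variable. It therefore equals $g(u_0^2,u_1^2)$ for an entire function $g$ with real Taylor coefficients, and
\begin{equation}\label{eq:growth}
|g(\zeta_0,\zeta_1)|=O(M)\cdot\exp\Bigl(\sqrt L\,\bigl(|\operatorname{Im}\sqrt{\zeta_0}|+|\operatorname{Im}\sqrt{\zeta_1}|\bigr)\Bigr).
\end{equation}
For $\lambda\in\bbR_{\ge0}^2$ and $T\sim K$, the Lipschitz condition gives
\[
|g(\lambda)-\phi(\lambda)|\le\sum_{i\in\zo}\E\bigl|(\sqrt{\lambda_i}+T)^2-\lambda_i\bigr|=O\bigl(\sqrt{\|\lambda\|_1/L}+1/L\bigr).
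\]
Define $\psi$ by the Taylor expansion
\[
e^{\zeta_0+\zeta_1}g(\zeta_0,\zeta_1)=\sum_{y_0,y_1\ge0}\psi(y_0,y_1)\frac{\zeta_0^{y_0}\zeta_1^{y_1}}{y_0!\,y_1!}.
\]
Then $\E_{Y\sim\Poi(\lambda)}\psi(Y)=g(\lambda)$, which proves the bound on the bias.

To bound $\psi(y_0,y_1)$, apply Cauchy's formula on the circles $|\zeta_i|=y_i$. If $y_i=0$, simply set $\zeta_i=0$. By \eqref{eq:growth}, $|\psi(y_0,y_1)|$ is at most $O(M)$ times one factor for each nonzero coordinate $y$, namely
\[
\frac{y!}{y^y}\cdot\frac1{2\pi}\int_{-\pi}^{\pi}\exp\bigl(y\cos t+\sqrt{Ly}\,|\sin(t/2)|\bigr)\,dt.
\]
Since $\cos t=1-2\sin^2(t/2)$, the exponent is at most $y+L/4-y\sin^2(t/2)\le y+L/4-yt^2/\pi^2$. Also $y!\le e\sqrt y\,(y/e)^y$. So each factor is $O(e^{L/4})$, and $\|\psi\|_\infty=O(Me^{L/2})$.
\end{proof}

\section{Omitted Proofs for Section~\ref{sec:LB}}\label{app:LB}
\begin{proof}[Proof of \Cref{lem:code}]
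Choose all indices independently and uniformly among the $\lfloor\rho b\rfloor\ge\rho b/2$ possibilities. If $t$ of the resulting linear forms sum to zero over $\mathbb F_2$, then their $3t$ indices can be matched into equal pairs. There are at most $(3t)^{3t/2}$ matchings, so this has probability at most $(6t/(\rho b))^{3t/2}$. The probability that some nonempty set of at most $\beta b$ forms sums to zero is therefore at most
\[
\sum_{1\le t\le\beta b}\Bigl(\frac{eb}t\Bigr)^t\Bigl(\frac{6t}{\rho b}\Bigr)^{3t/2}
\le\sum_{t\ge1}\bigl(e(6/\rho)^{3/2}\sqrt\beta\bigr)^t.
\]
This is less than $1$ for small $\beta$. Linearly independent forms in uniform bits are jointly uniform.
\end{proof}

\begin{proof}[Proof of \Cref{lem:carry}]
Since $\langle u+u'\rangle=0$, there are integer carries $r_0=0,r_1,\ldots,r_{2b}$ with $u_l+u'_l+r_{l-1}=4sr_l$. Put $t_l=u'_l+r_{l-1}$. If $r_l=0$, then $|u_l|=|t_l|$. Otherwise,
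\[
|t_l|\ge4s|r_l|-2s\ge2s|r_l|\ge|u_l|.
\]
In both cases $|u_l|\le|t_l|$ and $|r_l|\le|t_l|/2$. Hence $\|t\|_1\le\|u'\|_1+\|t\|_1/2$, and $\|u\|_1\le\|t\|_1\le2\|u'\|_1$.
\end{proof}

\end{document}
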